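# Phaseless sampling of real splines by counting zeros

Claude

*Autonomous unpublished manuscript*

**Abstract.** W. Sun characterized the sets on which unsigned samples determine every nonseparable real spline up to sign, both on a bounded interval and on the line. We give one short proof of both theorems. It uses only Rolle's theorem and elementary linear algebra.

## 1. The theorems

Fix $m\ge1$. Let $I$ be either $\mathbb R$ or an interval $[N_1,N_2]$ with integers $N_1<N_2$. A *cell* is an interval $[n,n+1]\subset I$ with $n\in\mathbb Z$. A *spline* of degree $m$ is a real function in $C^{m-1}(I)$ that is a polynomial of degree at most $m$ on each cell. Write $S(I)$ for the space of splines.

By the B-spline basis theorem [6], $S(\mathbb R)$ is the space
$$V_m=\Big\{\sum_{n\in\mathbb Z}c_n\varphi_m(\cdot-n):c_n\in\mathbb R\Big\},\qquad \varphi_m=\chi_{[0,1]}*\cdots*\chi_{[0,1]}\quad(m+1\text{ factors}),$$
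and $S([N_1,N_2])$ is its restriction to $[N_1,N_2]$. These are the spaces studied in [8].

A spline $f$ is *separable* if $f=g+h$ for nonzero splines $g,h$ with $gh=0$. A set $E\subset I$ is a *phaseless sampling set* if, whenever $f$ is nonseparable and $g$ is a spline with $|g|=|f|$ on $E$, we have $g=\pm f$.

For an interval $J$ with integer endpoints $a<b$, put $|J|=b-a$, and let $e(J)\in\{0,1,2\}$ be the number of endpoints that belong to $J$. Call $J$ a *window* if it is a relatively open subset of $I$. The basic condition on $E$ is
$$\#(E\cap J)\ \ge\ 2|J|+m\,e(J)-1\qquad\text{for every window }J.\tag{W}$$

For $I=[N_1,N_2]$, this is the list of four conditions in [8, Theorem 1.2]:

| Window $J$ | Lower bound for $\#(E\cap J)$ |
|---|---|
| $[N_1,N_2]$ | $2(N_2-N_1+m)-1$ |
| $[N_1,N_1+k)$ | $2k+m-1$ |
| $(N_2-k,N_2]$ | $2k+m-1$ |
| $(a,b)$ | $2(b-a)-1$ |

For $I=\mathbb R$ only the last type occurs, and (W) is condition (P1) of [8]. Call a cell *heavy* if it contains at least three points of $E$.

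**Theorem 1** (Sun [8, Theorem 1.2]). *A set $E\subset[N_1,N_2]$ is a phaseless sampling set for $S([N_1,N_2])$ if and only if (W) holds.*

**Theorem 2** (Sun [8, Theorem 1.3]). *A set $E\subset\mathbb R$ is a phaseless sampling set for $S(\mathbb R)$ if and only if (W) holds together with the following condition.*

- **(P2)**, *if $m\ge2$: every half-line contains an interval $[a,b]$, with integers $a<b$, such that $\#(E\cap[a,b])\ge2(b-a+m)-1$.*
- **(P2′)**, *if $m=1$: there is a heavy cell, and every cell lying to the left of all heavy cells, or to the right of all of them, has exactly two points of $E$ in its interior.*

*Moreover, under the conditions of either theorem, any two splines with $|f|=|g|$ on $E$ satisfy $|f|=|g|$ on $I$.*

**An index in (P2′).** In [8], heavy cells are listed as $[n_k-1,n_k]$, $k_1\le k\le k_2$, and $\#(E\cap(n,n+1))=2$ is required for $n\notin[n_{k_1},n_{k_2}-1]$. This range should read $[n_{k_1}-1,n_{k_2}-1]$, which gives the condition above. Indeed, $(\{\frac13,\frac23\}+\mathbb Z)\cup\{\frac12\}$ is a phaseless sampling set for $m=1$ (see also [3, Section III]), but it violates the condition as printed. The printed condition implies ours, so the printed sufficiency statement is also covered.

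### Previous proofs and what is new

Chen, Cheng, Q. Sun and Wang [3] showed that $|f|$ determines $f$ up to sign exactly when $f$ is nonseparable, and gave sufficient conditions on $E$. The sharp characterizations are due to W. Sun [8].

Sun's proof of Theorem 1 uses the Schoenberg–Whitney theorem, the characterization of linear sampling sets in [10], and a description of separable splines by their B-spline coefficients. It then needs three combinatorial lemmas and an induction on $N_2-N_1$. Theorem 2 takes a further long case analysis. Sun's later paper [9] extends Theorem 1 to arbitrary knots by the same scheme. I know of no other proof.

What is new here is the proof, which needs none of those tools. It rests on three observations.

1. Separability can be removed from the problem at the outset. Phaseless sampling is equivalent to a uniqueness property for products $uv$ of splines.
2. On a maximal interval of cells where $uv\not\equiv0$, the sum of the zero bounds for $u$ and $v$ is exactly one less than the bound in (W). This gives sufficiency.
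3. The splines vanishing at one chosen interior point of each cell form an $m$-dimensional space whose nonzero members vanish on no cell. This reduces necessity to linear questions about a single spline.

Several ingredients are known. Passing to $f+g$ and $f-g$ is standard in real phase retrieval [1]. Romero [5] adds zero-density bounds for these two functions in the case of totally positive generators of Gaussian type. Lemma 1 is a classical zero bound [2, 7], which we prove in full. The devices of selecting one sample per cell and of taking a generic linear combination both occur in Sun's necessity arguments [8].

## 2. Three lemmas

"Vanishes on a cell" always means "is identically zero on that cell". A spline $f$ of degree $m$ is *flat* at an integer $k$ if
$$f(k)=f'(k)=\dots=f^{(m-1)}(k)=0.$$
We use three immediate facts.

- If a product of two splines vanishes on a cell, so does one of the factors.
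- A spline that vanishes on a cell is flat at both ends of that cell.
- A spline that is flat at $k$ remains a spline if it is replaced by $0$ on one side of $k$.

**Lemma 1 (counting zeros).** *Let $a<b$ be integers and let $f$ be a spline that vanishes on no cell of $[a,b]$. Let $F\subset\{a,b\}$ consist of $s$ points at which $f$ is flat. Then the number of zeros of $f$ in $[a,b]\setminus F$ is at most $b-a+m-1-ms$.*

*Proof.* Call zeros $z_1<\dots<z_r$ of a function *separated* if the function is not identically zero on any $[z_i,z_{i+1}]$. We prove the following for every spline $f$ of degree $m$ on $[a,b]$ that is flat on $F$, whether or not it vanishes on some cells: if a set of $r$ separated zeros contains $F$, then
$$r\le b-a+(m-1)(1-s).$$
Under the hypothesis of the lemma, the zeros of $f$ are finite in number and separated. So the lemma follows on subtracting $s$.

We use induction on $m$. If $m=1$, no cell contains two of the $z_i$, so $r\le b-a$.

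Let $m\ge2$. The case $r=0$ is trivial, so assume $r\ge1$. For $1\le i<r$, let $y_i$ maximize $|f|$ on $[z_i,z_{i+1}]$. Then $z_i<y_i<z_{i+1}$ and $f'(y_i)=0\ne f(y_i)$. The $y_i$ and the points of $F$ together form $r-1+s$ zeros of $f'$. They are separated: the closed interval between two consecutive ones contains some $y_i$ and some $z_j$, so $f$ is not constant there. Since $f'$ is a spline of degree $m-1$ that is flat on $F$, induction gives
$$r-1+s\le b-a+(m-2)(1-s),$$
which is the claim. ∎

**Lemma 2 (reduction to products).** *$E$ is a phaseless sampling set if and only if, for all splines $u,v$,*
$$uv=0\text{ on }E\quad\Longrightarrow\quad uv=0\text{ on }I.\tag{Z}$$
*In that case, $|f|=|g|$ on $E$ implies $|f|=|g|$ on $I$ for all splines $f,g$.*

*Proof.* Assume (Z), and let $|f|=|g|$ on $E$. Put $u=(f+g)/2$ and $v=(f-g)/2$. Then $4uv=f^2-g^2$ vanishes on $E$, and hence on $I$. So $|f|=|g|$ on $I$. If $f=u+v$ is nonseparable, then $u=0$ or $v=0$, that is, $g=\pm f$.

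Conversely, suppose $uv=0$ on $E$ but $uv\not\equiv0$. Cut $I$ at every integer where both $u$ and $v$ are flat. Let $K$ be one of the resulting closed intervals on which $uv\not\equiv0$, and replace $u$ and $v$ by $0$ outside $K$. They are still splines, and still $uv=0$ on $E$.

At each integer interior to $K$, the spline $u+tv$ is flat for at most one real $t$. Avoiding countably many values, choose $t\neq0$ so that neither of $f_\pm=u\pm tv$ is flat at any such integer. Since $f_+^2-f_-^2=4tuv$, we have $|f_+|=|f_-|$ on $E$ but $f_+\ne\pm f_-$.

It remains to see that $f_+$ and $f_-$ are nonseparable. Suppose one of them equals $g+h$, where $g,h$ are splines with $gh=0$. Outside $K$ we have $g+h=gh=0$, so $g=h=0$ there. On each cell of $K$, one of $g,h$ vanishes. If $g$ vanished on one cell of $K$ and $h$ on an adjacent one, then $g+h$ would be flat at their common endpoint, which is excluded. So the same function vanishes on every cell of $K$, and it is identically zero. ∎

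Lemma 2 proves the "moreover" clause of both theorems. It remains to characterize (Z).

A *transversal* is a set consisting of exactly one interior point of each cell.

**Lemma 3 (transversals).** *Let $T$ be a transversal, and let $S_T$ be the space of splines vanishing on $T$. For every integer $k\in I$, the map*
$$S_T\to\mathbb R^m,\qquad v\mapsto\big(v(k),v'(k),\dots,v^{(m-1)}(k)\big)$$
*is bijective. In particular, $\dim S_T=m$, and a nonzero $v\in S_T$ vanishes on no cell.*

*Proof.* On a cell with endpoint $k$, the $m$ given values determine the polynomial piece up to adding $c(x-k)^m$. Exactly one $c$ makes the piece vanish at the point of $T$ in that cell. This determines the $m$ values at the other endpoint. Continue cell by cell in both directions. ∎

## 3. Sufficiency

Let $J\subset I$ be an interval with integer endpoints $a<b$. Suppose that $uv$ vanishes on no cell of $[a,b]$, and that $u$ or $v$ is flat at each of the $2-e(J)$ endpoints not in $J$. Adding the bounds of Lemma 1 for $u$ and $v$ gives
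$$\#\{x\in J:u(x)v(x)=0\}\ \le\ 2(|J|+m-1)-m(2-e(J))\ =\ 2|J|+m\,e(J)-2.\tag{1}$$

Now assume the conditions of Theorem 1 or 2, and suppose $uv=0$ on $E$ but $uv\not\equiv0$. Let $K$ be a maximal interval made of cells on which $uv$ does not vanish. At each endpoint of $K$ interior to $I$, one of $u,v$ vanishes on the adjacent cell outside $K$, and so is flat at that endpoint.

If $K$ is bounded, then (1) applies to the window obtained from $K$ by removing its endpoints interior to $I$. This contradicts (W), and completes the proof of sufficiency in Theorem 1.

If $K$ is unbounded and $m\ge2$, then $K$ contains an interval $[a,b]$ as in (P2). This contradicts (1) with $J=[a,b]$.

If $K$ is unbounded and $m=1$, then (1) shows that no cell of $K$ is heavy. A heavy cell exists, so $K$ is a half-line, say $[a,\infty)$. By (P2′), the interval $(a,a+1)$ contains two points of $E$. But (1) allows only one zero in $(a,a+1]$.

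Thus (Z) holds in all cases. ∎

## 4. Necessity

Assume (Z), and write $x_+=\max(x,0)$.

The interior of every cell $[k,k+1]$ meets $E$, because the product of the splines $(x-k)_+^m$ and $(k+1-x)_+^m$ is nonzero exactly on $(k,k+1)$. Fix a transversal $T\subset E$ and put $B=E\setminus T$. Then
$$\text{every nonzero spline is nonzero at }m\text{ or more points of }B.\tag{2}$$
Indeed, suppose $u\ne0$ is nonzero at fewer than $m$ points of $B$. Since $\dim S_T=m$, some nonzero $v\in S_T$ vanishes at those points. Then $uv=0$ on $E$. But $v$ vanishes on no cell, so $uv\not\equiv0$, contrary to (Z).

For integers $a<b$ in $I$, put
$$U(a,b)=\operatorname{span}\{(x-j)_+^m:\ j=a,\dots,b-1\}.$$
This space has dimension $b-a$, and its members vanish for $x\le a$. A nonzero member is not identically zero on $[a,b]$, as its first nonzero coefficient shows.

### 4.1. Condition (W)

*Windows with $e(J)\ge1$.* Suppose a space of splines of dimension $d\geq 1$ vanishes outside $J$. Any $d-1$ or fewer points are zeros of some nonzero member, so (2) gives $\#(B\cap J)\ge d-1+m$. Since $\#(T\cap J)=|J|$,
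$$\#(E\cap J)\ge|J|+d+m-1.$$
For $J=[N_1,N_2]$, use $S(I)$, with $d=|J|+m$. For $J=(a,N_2]$, use $U(a,N_2)$, with $d=|J|$. Both give (W). The case $J=[N_1,b)$ follows by reflection.

*Windows $J=(a,b)$.* Suppose $\#(E\cap J)\le2(b-a)-2$. Let $v=(b-x)_+^m$ for $x\ge b-1$. Continue $v$ to the left by the member of $S_T$ that has the same derivatives of orders $0,\dots,m-1$ at $b-1$. By Lemma 3, $v$ vanishes on no cell of $[a,b]$. It is zero for $x\ge b$ and at the $b-a-1$ points of $T\cap(a,b-1)$.

At most $b-a-1$ points of $E\cap J$ remain, so some nonzero $u\in U(a,b)$ vanishes at all of them. Then $uv=0$ on $E$ and $uv\not\equiv0$, contrary to (Z).

This proves (W), and completes the proof of Theorem 1. In the rest of this section $I=\mathbb R$.

### 4.2. Condition (P2)

Let $m\ge2$ and suppose (P2) fails. By reflection, we may assume that it fails on $[n_0,\infty)$ for some integer $n_0$. For integers $n>n_0$, put
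$$D(n)=\#(B\cap(n_0,n])-(n-n_0)=\#(E\cap(n_0,n])-2(n-n_0).$$
By (W) and the failure of (P2), we have $-1\le D(n)\le2m-2$. A bounded integer sequence attains its upper limit $M$ infinitely often, and eventually does not exceed it. So there are integers $a_0<a_1<\cdots$ with $D(a_i)=M$ for all $i$, and $D(n)\le M$ for all $n\ge a_0$. The set $B_i=B\cap(a_i,a_{i+1}]$ has exactly $a_{i+1}-a_i$ points.

*Claim: any values on $B_i$ can be interpolated by a member of $U(a_i,a_{i+1})$.*

Write $a=a_i$ and $b=a_{i+1}$. The linear system is square, so it suffices to rule out a nonzero $w\in U(a,b)$ vanishing on $B_i$. Given such a $w$, let $[k,l]\subset[a,b]$ be a maximal interval made of cells on which $w$ does not vanish. Then $w$ is flat at $k$.

- If $l=b$, Lemma 1 allows at most $b-k-1$ zeros in $(k,b]$. But $B$ has $b-k+D(b)-D(k)\ge b-k$ points there.
- If $l<b$, then $w$ is also flat at $l$, and Lemma 1 allows at most $l-k-m-1$ zeros in $(k,l)$. But by (W), $B$ has at least $l-k-1$ points there.

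This proves the claim.

Choose $w_0\in U(a_0,a_1)$ that is nonzero at exactly one point of $B_0$. For $i\ge1$, choose $w_i\in U(a_i,a_{i+1})$ equal to $-(w_0+\dots+w_{i-1})$ on $B_i$. Since $w_i=0$ for $x\le a_i$, the sum $\sum_iw_i$ is locally finite. It is a spline that is nonzero at exactly one point of $B$. As $m\ge2$, this contradicts (2).

### 4.3. Condition (P2′)

Let $m=1$. By (2), no nonzero spline vanishes on $B$. A cell that is not heavy contains at most one point of $B$.

Suppose no cell in $[k,\infty)$ is heavy, where $k\in\mathbb Z$. We claim that $B$ meets $(k,k+1)$, so that this interval contains exactly two points of $E$.

If not, then $B\cap(a,a+1]=\emptyset$, where $a=k$ if $k+1\notin B$, and $a=k+1$ if $k+1\in B$. Start with $(x-a)_+$. For $n=a+1,a+2,\dots$ in turn, add a multiple of $(x-n)_+$ to make the sum vanish at the point of $B\cap(n,n+1]$, if there is one. The result is a nonzero spline vanishing on $B$, a contradiction.

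The claim and its mirror image give the second part of (P2′). If there were no heavy cell at all, the claim would show that $B$ is a transversal. Lemma 3 would then give a nonzero spline vanishing on $B$, again a contradiction. This completes the proof of Theorem 2. ∎

## 5. Supplement: almost phaseless sampling

Lemma 1 also gives a short proof of the remaining characterization in [8]. Nothing above depends on this section.

Translate so that $I=[0,L]$. A finite set $E\subset I$ is an *almost phaseless sampling set* if every spline outside some finite union of proper subspaces is determined up to sign by its modulus on $E$. For a window $J$, put
$$r(J)=|J|+(e(J)-1)m.$$

**Theorem 3** (Sun [8, Theorem 2.2]). *$E$ is an almost phaseless sampling set if and only if $\#(E\cap J)\ge r(J)+1$ for every window $J$.*

*Proof of necessity.* The B-splines $\varphi_m(\cdot-n)$, $-m\le n<L$, form a basis of $S(I)$, and $\varphi_m(\cdot-n)$ vanishes outside $(n,n+m+1)$. Suppose $\#(E\cap J)\le r(J)$.

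If $r(J)\ge1$, then $r(J)$ of these basis functions vanish on $I\setminus J$. Hence some spline $w\neq0$ vanishes on $E$ except possibly at one point $p$. If $w=0$ on $E$, no spline is determined. Otherwise normalize $w(p)=1$. Then $f-2f(p)w$ has the same modulus as $f$ on $E$, and differs from $\pm f$ unless $f(p)=0$ or $f\in\mathbb Rw$.

If $r(J)=0$, then $J=(a,a+m)$ and $E\cap J=\emptyset$. Write $f=u+v$, where $u$ collects the B-spline terms with $n<a$. Then $uv=0$ outside $J$. So $u-v$ has the same modulus as $f$ on $E$, and differs from $\pm f$ unless $u=0$ or $v=0$.

In each case, the determined splines lie in a union of two proper subspaces. A real vector space is not a finite union of proper subspaces, so $E$ is not an almost phaseless sampling set.

*Proof of sufficiency.* As in [8], we pass to a subset of $L+m+1$ points. Consider the list of $L+m+1$ windows
$$[0,1),\qquad(L-1,L],\qquad(n,n+m)\cap I\quad(-m<n<L).$$
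A window $J$ contains exactly $\max(r(J)+1,0)$ members of this list. The components of any union of members are windows. So, by hypothesis, the union of any $q$ members contains at least $q$ points of $E$. By Hall's marriage theorem [4], this lets us choose distinct points of $E$, one from each member. They form a set $X$ of $L+m+1$ points with $\#(X\cap J)\ge r(J)+1$ for every window $J$.

Given a spline $f\ne0$, take a maximal interval made of cells on which $f$ does not vanish, and let $J$ be its interior relative to $I$. By Lemma 1, $f$ has at most $r(J)-1$ zeros in $J$. So $f$ is nonzero at two or more points of $X$. Restriction to $X$ therefore maps $S(I)$ bijectively onto a hyperplane $\sum_{x\in X}\lambda_xy_x=0$ of $\mathbb R^X$ in which every $\lambda_x$ is nonzero.

Suppose $g(x)=\varepsilon_xf(x)$ on $X$, with $\varepsilon_x=\pm1$. If the signs are all equal, then $g=\pm f$. Otherwise $(\varepsilon_x\lambda_x)$ is not proportional to $(\lambda_x)$, and the equation $\sum_x\varepsilon_x\lambda_xf(x)=0$ places $f$ in one of finitely many proper subspaces. ∎
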